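\documentclass[11pt]{amsart}
\allowdisplaybreaks[1]

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathfrak{A}}
\newcommand{\vO}{\varOmega}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Pure point powder spectrum]
{Uniformly discrete point sets in three-space: \\[1mm]
Pure point powder and dynamical spectra}
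\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The powder spectrum of a point set is the radial projection of its
diffraction measure. An ergodic system of uniformly discrete subsets of
$\RR^3$ is shown to have pure point powder spectrum if and only if its
dynamical spectrum is pure point. In particular, its diffraction cannot
consist of sharp isotropic shells.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns three spectra of a dynamical system of point sets in
$\RR^3$: the dynamical spectrum, the diffraction spectrum, and the powder
spectrum, which retains only the lengths of the wave vectors. The first two
are known to be pure point simultaneously. We show that, for ergodic systems,
the third one can be added to this equivalence.

\smallskip
The physical background is the Debye--Scherrer experiment. A sample of
randomly oriented grains of a crystal or quasicrystal produces a pattern of
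sharp rings, one for each distance of a Bragg peak from the origin. One would
like to argue backwards, from sharp rings to Bragg peaks. The obstacle is that
the intensity on a sphere might be continuously distributed already for a
single infinite grain. Such a structure would be a new type of solid, with a
perfectly sharp powder pattern and possibly with full statistical isotropy.

Let us recall what is known. The equivalence of pure point diffraction and
pure point dynamical spectrum was proved by Lee, Moody and Solomyak \cite{LMS}
under finite local complexity, by Gou\'er\'e \cite{Gouere} for point
processes, and by Baake and Lenz \cite{BL} for translation bounded measures.
The mechanism in \cite{LMS,BL} is that products of eigenfunctions are
eigenfunctions. It has no radial counterpart, because the sum of two spheres
is not contained in countably many spheres.

The mathematical study of powder diffraction was taken up by Baake,
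Frettl\"oh and Grimm \cite{BFG}, motivated by the circular symmetry of the
pinwheel diffraction \cite{MPS}. It is the case of the Euclidean motion group
in the theory of spherical diffraction of Bj\"orklund, Hartnick and
Pogorzelski \cite{BHP}. Answering a question of Strungaru, Baake, Korfanty and
Maz\'a\v{c} \cite{BKM} showed that the diffraction of a spherical wave is the
uniform measure on one sphere, and superpositions of such waves are treated in
\cite{KM}. These examples are not point sets, and the invariant measures they
generate are not ergodic. On the physical side, Torquato \cite{Tor} argued
that the spectrum of a two-phase medium cannot be concentrated on one ring,
while point patterns with rings of many strong peaks have been designed
numerically \cite{CSM}.

\smallskip
Our main result is Theorem~\ref{main} in Section~\ref{sec:main}. It says that,
for every ergodic system of uniformly discrete point sets in $\RR^3$,
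\begin{itemize}
\item pure point powder spectrum is equivalent to pure point diffraction, and
      hence to pure point dynamical spectrum.
\end{itemize}
Neither finite local complexity nor relative denseness is needed, the radii of
the rings may be dense, and nothing is assumed about their intensities. Without
ergodicity, it follows that a pure point powder pattern always comes from a
mixture of pure point diffractive systems. We also obtain the analogue of the
main theorem of \cite{BL} for the motion group of $\RR^3$.

\smallskip
A function with spectrum on a sphere solves the Helmholtz equation, and our
proof plays the conservation laws of this equation against the discreteness of
the point set. It has two main ingredients:
\begin{itemize}
\item an abstract result on stationary waves, which says that their weakly
      mixing fluctuations have a variance that is spread along lines,
\item a rigidity result, which says that two large patches that are close to
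      each other are related by a local rule and one rigid motion.
\end{itemize}
The first is Theorem~\ref{waves} in Section~\ref{sec:waves}. The second is
Theorem~\ref{rigid} in Section~\ref{sec:rigid}. It is proved for a
hypothetical counterexample, after a reduction in Section~\ref{sec:circles}
and a study of joinings in Section~\ref{sec:join}. In Section~\ref{sec:sym},
we deduce that the counterexample has a positive density of approximate
symmetries. The commutator argument behind Bieberbach's theorem (compare
\cite{Buser}) then leads to a contradiction.

Several ideas are borrowed from other fields. The use of weak type estimates
in Theorem~\ref{waves} follows Allard's constancy lemma \cite{Allard} and De
Philippis and Rindler \cite{DR}, combined with Parcet's matrix valued estimate
\cite{Parcet}. Proposition~\ref{homog} is a form of velocity averaging
\cite{GLPS}, which we derive from Tartar's theorem \cite{Tartar}. The study of
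nearby orbits through the joinings that they generate goes back to Ratner
\cite{Ratner}. The two analytic tools are stated in the appendix. Our proof
does not cover dimensions above three, nor general translation bounded
measures.

\section{Stationary measures and their spectra}\label{sec:setting}

We write $B_r(x)$ for balls, $B_r=B_r(0)$, and $aB$ for the ball concentric
with $B$ of $a$ times its radius. \emph{Spheres} are centred at $0$ and may
have radius $0$. The letters $c,C$ denote positive constants that may change
from line to line.

Let $\cM$ be the set of positive measures on $\RR^3$ that give mass at most
$1$ to every set of diameter less than $1$. Let $\vO\subset\cM$ be the set of
\emph{Dirac combs} $\sum_{p\in\varLambda}\delta_p$, where the points of
$\varLambda$ have mutual distances at least $1$. Both sets are vaguely
compact. Up to scaling, $\vO$ contains every point dynamical system on $\RR^3$
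in the sense of \cite{BL}.

A \emph{system} $Y$ is a standard probability space with a measure preserving
action $T$ of $\RR^3$. We may take it to be a continuous action on a compact
metric space. We put $T^xu=u\circ T^x$, and write $\partial_a$ for the
generators, $\|\cdot\|$ for the $L^2$-norm, and $\cI$ for the invariant
$\sigma$-algebra. The \emph{spectrum} of $u\in L^2(Y)$ is the support of its
spectral measure. The space of functions whose spectral measure is carried by
countably many spheres is denoted by $\cW(Y)$.

A \emph{stationary measure} on $Y$ is an equivariant map $\nu\colon Y\to\cM$,
where $T^x\mu=\delta_{-x}*\mu$ on $\cM$. We put $\nu_\theta=\int\theta\dd\nu$,
and define densities and correlations by
\[
  \EE\,\nu_\theta=\dens(\nu)\int\theta ,\qquad
  \EE\iint \psi(s,s')\dd\nu(s)\dd\nu'(s')
  =\iint\psi(s,s+t)\dd s\dd\gamma(\nu,\nu')(t).
\]
The \emph{diffraction} $\sigma_\nu$ is the Fourier transform of
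$\gamma(\nu,\nu)$. For real $\theta$, the spectral measure of $\nu_\theta$ is
$|\widehat\theta\,|^2\sigma_\nu$, see \cite[Prop.~7]{BL}. The identity map of
$\vO$ is denoted by $\omega$.

\begin{definition}
Let $m$ be an invariant probability measure on $\vO$, with diffraction
$\sigma=\sigma_\omega$. Its \emph{powder measure} is the image of $\sigma$
under $k\mapsto|k|$.
\end{definition}

Thus, the powder measure is pure point if and only if all $\omega_\theta$ lie
in $\cW(\vO)$.

Fix a smooth radial $\varphi\ge0$ with support in $B_{1/4}$ and
$\int\varphi^2=1$, and put $\varphi_r=\varphi(\cdot/r)$ for $0<r\le1$. The
deviation of a stationary measure $\nu$ from a Dirac comb is measured by
\[
   V(\nu)\;:=\;\nu-\sum\nolimits_s\nu(\{s\})^2\,\delta_s .
\]

\begin{lemma}\label{hardcore}
Let $\nu$ be a stationary measure on an ergodic system $Y$, and $V=V(\nu)$.
\begin{itemize}
\item[\rm (a)] Let $\nu=\EE[\omega'|Y]$ for a stationary Dirac comb $\omega'$
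 on an extension of $Y$, and put $u_r=(\omega'-\nu)_{\varphi_r}$. Then, as
 $r\to0$, we have $r^{-3}\EE u_r^2\to\dens(V)$ and
 $r^{-3}\EE[u_r^2\nu_\theta]\to\gamma(V,\nu)(\theta)$ for
 $\theta\in C_c(\RR^3)$. If $V=0$, then $\omega'=\nu$.
\item[\rm (b)] If $\gamma(V,\nu)(\{0\})=0$, then $\nu=K+V$, where $K$ is a
 Dirac comb and $V$ has no atoms.
\item[\rm (c)] If $\gamma(V,\nu)$ is a multiple of Lebesgue measure, then
 $V=0$ or $\nu=\dens(\nu)\Leb$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Since $(\omega'_{\varphi_r})^2=\omega'_{\varphi_r^2}$, we have
$\EE[u_r^2|Y]=\nu_{\varphi_r^2}-(\nu_{\varphi_r})^2$. Hence, the measures
$r^{-3}T^x\EE[u_r^2|Y]\dd x$ are uniformly translation bounded and converge
vaguely to $V$. This gives both limits. If $V=0$, then $\nu$ is a Dirac comb,
and all $u_r$ vanish.

(b) The number $\gamma(V,\nu)(\{0\})$ is the density of
$\sum_s\nu(\{s\})^2(1-\nu(\{s\}))\delta_s$.

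(c) Write $\nu=K+V$ as in (b). By the definition of $\cM$, the measure $V$
vanishes at distance less than $1$ from the atoms of $K$. So, $\gamma(V,V)$ is
a multiple of Lebesgue measure on the open unit ball. Consequently,
$\EE V_\theta^2=0$ whenever $\theta$ has support in $B_{1/4}$ and integral
zero. Thus, $V=\dens(V)\Leb$, and $V\ne0$ forces $K=0$.
\end{proof}

\section{An abstract result on stationary waves}\label{sec:waves}

Let $(Y,m)$ be an ergodic system. We write $\cL(Y)$ for the closed convex cone
in $L^1(Y)$ generated by the non-negative functions that are invariant under
some line in $\RR^3$.

\begin{lemma}\label{lines}
Let $v\in\cL(Y)$, and let $\nu$ be a stationary measure on $Y$.
\begin{itemize}
\item[\rm (a)] $\EE[v\,\nu(B_r)]\le Cr\,\EE v$ for $r\le1$.
\item[\rm (b)] If $\sigma_\nu(H\setminus\{0\})=0$ for every plane $H$ through
 $0$, then $\EE[v\nu_\theta]=\EE v\;\EE\nu_\theta$.
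\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $v$ is invariant under a line, and replace the other factor
by its ergodic average along this line. This average is at most $Cr$ in (a),
and constant in (b).
\end{proof}

We call a square integrable function $u$ on an extension $\widetilde Y$ of $Y$
\emph{weakly mixing over} $Y$ if
\begin{equation}\label{wm}
  \lim_{R\to\infty}\frac1{|B_R|}\int_{B_R}
  \big\|\EE[\,\overline u\;T^xu\,|\,Y]\big\|_{L^1}\dd x\;=\;0 .
\end{equation}
The extension need not be ergodic.

\begin{theorem}\label{waves}
If $u\in\cW(\widetilde Y)$ is weakly mixing over $Y$, then
$\EE\big[|u|^2\big|Y\big]\in\cL(Y)$.
\end{theorem}
\begin{proof}
\emph{Step 1: Decomposition.} Let $\cH$ be the closed span of the functions
$hT^xu$ with $h\in L^\infty(Y)$. By sesquilinearity and continuity, all
elements of $\cH$ satisfy \eqref{wm}. As $\cL(Y)$ is closed, we may therefore
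assume that $\|u\|=1$ and that the spectrum of $u$ lies in a finite union
$\Sigma$ of spheres.

Let $\cA$ be the crossed product $C(Y)\rtimes\RR^3$ with a unit adjoined. By
Choquet's theorem, the state $\langle u,\cdot\,u\rangle$ of $\cA$ is an
integral $\int\phi\dd\pi(\phi)$ of pure states. Almost every $\phi$ is given
by a unit vector $U$ with spectrum in $\Sigma$, in an irreducible covariant
representation of $(C(Y),\RR^3)$. For two vectors in a covariant
representation, let $[U,U']$ be the complex measure
$h\mapsto\langle U',hU\rangle$ on $Y$. Put $\mu=[U,U]$, and let $N$ be the
linear span of the spectrum of $U$. Then, $\mu$ is invariant under $N^\perp$,
and $\int\mu\dd\pi=\EE[|u|^2|Y]\,m$. By the Hahn--Banach theorem, it suffices
to show that $\mu\ll m$ and $N\ne\RR^3$ for almost every $\phi$.

Let $Y_0$ be the invariant set of points whose ergodic averages converge to
$m$. We fix $\phi$ in the support of $\pi$ with $\mu(Y_0)=1$, which excludes
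only a null set.

\smallskip
\emph{Step 2: A conservation law.} Let $P_j\in\cA$ be a Fourier multiplier
whose symbol is real, lies in $C_c^\infty$, and equals $1$ on the $j$-th
sphere of $\Sigma$ and $0$ on the others. Let the indices $a,b$ refer to an
orthonormal basis of $N$. As each $P_jU$ is an eigenvector of the Laplacian,
the measures
\[
  J_{ab}=\tfrac12\sum\nolimits_j\big([\partial_aP_jU,\partial_bP_jU]
        -[P_jU,\partial_a\partial_bP_jU]\big)
  \quad\text{satisfy}\quad \sum\nolimits_a\partial_aJ_{ab}=0 .
\]
Put $q_{ab}=-\partial_a\partial_b\sum_jP_j^2\in\cA$. The matrix
$Q_{ab}=\phi(q_{ab})$ is positive definite, by the definition of $N$. As
$\phi$ is pure, its kernel is the sum of its left kernel and the adjoint of
the latter \cite[Prop.~3.13.6]{Ped}. So,
$q_{ab}-Q_{ab}=l_{ab}+(l'_{ab})^*$ with $l_{ab}U=l'_{ab}U=0$.

Given $\varepsilon>0$ and finitely many $e\in\cA$, there is a smooth compactly
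supported probability density $\kappa$ on $\RR^3$ such that, in total
variation and in every covariant representation,
\[
  \big\|\kappa*\big([eU',U'']-[U',e^*U'']\big)\big\|
  \le\varepsilon\,\|U'\|\,\|U''\| .
\]
Indeed, for $e=hT^x$, the difference has the form $T^x\mu'-\mu'$, so any
sufficiently spread out $\kappa$ will do, and the general case follows by
integration and density. We use this to replace $J_{ab}$ by $[U,q_{ab}U]$, and
$[U,(l'_{ab})^*U]$ by $[l'_{ab}U,U]$. For suitable $\kappa$ and
$S=\kappa*[U,U]$, the result is
\begin{equation}\label{elliptic}
  \sum Q_{ab}\,\partial_a\partial_bS=\sum\partial_a\partial_bA_{ab},\qquad
  \|A_{ab}\|\le\big(\varepsilon\|U\|+\|l_{ab}U\|+\|l'_{ab}U\|\big)\|U\| .
\end{equation}
The same calculation, with the same $\kappa$, applies to any column $U$ of $n$
functions with spectrum in $\Sigma\cap N$ on an extension of $Y$. In this
case, $[U,U']$ is the matrix valued function $UU'^*$, and its norm is the
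expected trace norm.

\smallskip
\emph{Step 3: We have $\mu\ll m$.} Every invariant measure restricts to a
multiple of $m$ on $Y_0$, so we may assume $N\ne\{0\}$. Let $w$ be the average
of the translates of $S+\sum|A_{ab}|$ with respect to the probability density
on $N$ proportional to $e^{-|x|/L}$. By Lemma~\ref{weaktype}, the density of
$S-\chi_L*S$ with respect to $w$ is at most $\sqrt\varepsilon$ in modulus
outside a set of $w$-measure $C\sqrt\varepsilon$. Since $\chi_L*S\le Cw$, the
positive part of $\chi_L*S-S$ has mass at most $C\sqrt\varepsilon$. Both
measures are probabilities, so $\|S-\chi_L*S\|\le C\sqrt\varepsilon$ for all
$L$. Letting $L\to\infty$, we see that $S$ is within $C\sqrt\varepsilon$ of an
invariant probability measure. As $S(Y_0)=1$, it is not singular to $m$ when
$\varepsilon$ is small.

The vectors $U'$ with $[U',U']\ll m$ form a closed invariant subspace. If it
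were zero, all measures $[T^xU,T^xU]$ would be singular to $m$, and so would
be their Bochner integral $S$. Irreducibility now gives $\mu\ll m$.

\smallskip
\emph{Step 4: We have $N\ne\RR^3$.} Assume the contrary. The integral of the
states in a small neighbourhood of $\phi$ with respect to $\pi$ is non-zero
and dominated by $\langle u,\cdot\,u\rangle$. It is thus given by the image
$v$ of $u$ under an operator that commutes with $\cA$. This yields a non-zero
$v\in\cH$ with spectrum in $\Sigma$ and
\begin{equation}\label{small}
   \sum\big(\|l_{ab}v\|^2+\|l'_{ab}v\|^2\big)\le\varepsilon^2\|v\|^2 .
\end{equation}
Split $\widetilde Y$ according to the dyadic size of $e=\EE[|v|^2|\cI]$. After
scaling $v$, we find an invariant set $E$ of measure $p>0$ on which
$1\le e\le2$, such that $v1_E$ satisfies \eqref{small} as well.

On the $n$-fold relatively independent product of $\widetilde Y$ over $Y$, let
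$v_i$, $e_i$ and $E_i$ be the copies of $v$, $e$ and $E$. For $i\ne j$, we
have $\EE[v_i\overline{v_j}|\cI]=0$. To see this, we may assume by truncation
within $\cH$ that $\EE[|v|^2|Y]$ is bounded. Then, the autocorrelation of
$v_i\overline{v_j}$ is $\|\EE[\overline v\,T^xv|Y]\|^2$, which has mean zero
by \eqref{wm}.

Apply \eqref{elliptic} to the column $U=(v_i1_{E_i})_{i\le n}$, for which
$\|U\|^2\le2np$. As $L\to\infty$, the function $\chi_L*S$ converges in $L^1$
to the diagonal matrix with entries $e_i1_{E_i}$. By Lemma~\ref{weaktype}, the
expected number of eigenvalues of $S$ above $1/2$ is thus at least
$(1-C\varepsilon)np$, where $C$ depends only on $Q$.

On the other hand, $S$ is an average of the rank one matrices $T^x(UU^*)$, and
$\|T^xU-U\|\le C|x|\,\|U\|$. So, $S$ is within $\varepsilon np$ in norm of a
Riemann sum whose number $M$ of terms does not depend on $n$. The same
expected number is therefore at most $M+2\varepsilon np$. For small
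$\varepsilon$ and large $n$, this is a contradiction.
\end{proof}

\section{Bragg peaks and circles}\label{sec:circles}

We next show that the continuous part of the diffraction of a counterexample
cannot charge planes, and cannot coexist with non-trivial Bragg peaks.

\begin{lemma}\label{triple}
On an ergodic system $Y$, let $u,v\in\cW(Y)$ be bounded, and let
$w\in L^2(Y)$ have spectrum in a circle $\Gamma$ that lies on a sphere. If all
three spectral measures are continuous, then $\EE[wuv]=0$.
\end{lemma}
\begin{proof}
For small $\alpha>0$, decompose functions as $h=\sum_qh_q$ by a smooth
partition of unity $\psi(k/\alpha-q)$, $q\in\mathbb Z^3$, in frequency space.
By Parseval's identity for Fourier series, we have the pointwise bound
\begin{equation}\label{bessel}
  \sum\nolimits_q|h_q|^2\;\le\;
  C\int\frac{\alpha^3\,|T^xh|^2}{(1+\alpha|x|)^4}\dd x .
\end{equation}
By ergodicity, the right hand side tends to $C\|h\|^2$ in $L^1$ as
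$\alpha\to0$. Cover $\Gamma$ by finitely many open arcs of small spectral
measure for $w$, and apply \eqref{bessel} to the corresponding parts of $w$.
This shows that $\max_p|w_p|\to0$ in $L^2$. Therefore, if $v$ is bounded and
$u\in L^2(Y)$,
\begin{equation}\label{sparse}
  \sum\EE|w_pu_qv_{q'}|\;\longrightarrow\;0
\end{equation}
for sums over sets of triples in which each $q$ and each $q'$ occurs a bounded
number of times. Note also that $\EE[w_pu_qv_{q'}]=0$ unless $p+q+q'$ is
bounded.

The axis of $\Gamma$ passes through $0$. By approximation in $L^2$, we may
assume that $u$, now merely square integrable, has its spectrum on one sphere
$S$ and away from the axis. The set $-(\Gamma+S)$ meets the axis in at most
two points. By a bounded approximation with smooth multipliers, we may assume
that the spectrum of $v$ avoids them.

Call $(\xi,k)\in\Gamma\times S$ \emph{degenerate} if $\xi$, $k$ and the axis
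lie in a common plane. For such a pair, with $k$ and $\xi+k$ away from the
axis, each of these two points determines $\xi$ up to two choices, in a
Lipschitz manner. So, \eqref{sparse} applies to the terms $\EE[w_pu_qv]$ for
which the spectra of $w_p$ and $u_q$ contain a degenerate pair. It remains to
show that every other term vanishes. In other words, we may assume that the
spectra of $w$ and $u$ contain no degenerate pair.

The tangent $\tau$ to $\Gamma$ at $\xi$ then satisfies
$\tau\cdot(\xi+k)=\tau\cdot k\ne0$. Hence, $(\xi,k)\mapsto\xi+k$ is a local
diffeomorphism near the product of the two spectra, and $|\xi+k|$ has non-zero
derivative in $\xi$. Decompose once more. Each $q'$ now occurs in boundedly
many non-zero terms. Let $v'$ be the part of $v$ on finitely many spheres. The
terms whose cell $q'$ meets one of these spheres contain each $q$ boundedly
often, so that \eqref{sparse} applies to them. In the other terms,
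$v_{q'}=(v-v')_{q'}$. By the Cauchy--Schwarz inequality, \eqref{bessel} and the
boundedness of $v$, their sum is at most $C\|w\|\,\|u\|\,\|v-v'\|+o(1)$ in
modulus. As $\|v-v'\|$ can be made arbitrarily small, the claim follows.
\end{proof}

\begin{prop}\label{dichotomy}
Let $m$ be an ergodic measure on $\vO$ with density $\varrho$ and pure point
powder measure. If $\sigma$ is not pure point, then
$\sigma=\varrho^2\delta_0+\sigma_c$, where $\sigma_c\ne0$ vanishes on every
affine plane.
\end{prop}
\begin{proof}
Let $Z$ be the Kronecker factor and $\mathcal E$ its countable group of
eigenvalues. Put $\nu=\EE[\omega|Z]$, and define $V$ and $u_r$ as in
Lemma~\ref{hardcore}. The spectral measure of $u_r$ is
$|\widehat{\varphi_r}|^2\sigma_c$, where $\sigma_c$ is the continuous part of
$\sigma$.

Let $\mathcal S$ be a countable union of spheres that carries $\sigma$. For
$k\in\mathcal S$, let $N(k)$ be the span of all $\xi\in\mathcal E$ with
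$k+\xi\in\mathcal S$. It is constant on $(k+\mathcal E)\cap\mathcal S$. Each
such $\xi\ne0$ confines $k$ to countably many planes perpendicular to $\xi$,
so that $N(k)=\RR^3$ holds only for countably many $k$. Split
$u_r=\sum_Nu_N$ spectrally according to the value of $N(k)$. Testing against
eigenfunctions, we find
\begin{equation}\label{kron}
  \EE[u_r^2|Z]=\sum\nolimits_{N\ne\RR^3}\EE\big[|u_N|^2\big|Z\big],
\end{equation}
where the term with index $N$ has spectrum in $N$. This function lies in
$\cL(Z)$. By Lemmas~\ref{lines}(a) and \ref{hardcore}, we get $\nu=K+V$ with a
Dirac comb $K$ and an atomless $V$. Clearly, $K\le\omega$.

Let $\Gamma$ be a circle on a sphere and $\zeta$ a centred radial Gaussian.
Let $\overline w$ be the spectral projection of $(\omega-\nu)_\zeta$ to
$\Gamma$. Multiply the identity
\[
   \omega_{\varphi_r^2}=u_r^2+2u_r\nu_{\varphi_r}+(\nu_{\varphi_r})^2
\]
by $r^{-3}w$ and take expectations. The left hand side tends to
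$\int_\Gamma\widehat\zeta\dd\sigma_c$. On the right, the first term gives $0$
by Lemma~\ref{triple}, and the third one gives $0$ because it has pure point
spectral measure. As $u_r$ vanishes where $K_{\varphi_r}\ne0$, the second term
equals $2u_rV_{\varphi_r}$. By stationarity, its contribution is at most
\[
  C\,\EE\Big[\sup_{|x|\le1}|T^xw|\cdot
  \big((\omega+\nu)\otimes V\big)\{(s,s'):|s|\le2,\ |s-s'|\le r\}\Big].
\]
This tends to $0$, as $w$ has compact spectrum and $V$ has no atoms. So,
$\sigma_c$ vanishes on all such circles, hence on all planes.

Now, $N(k)=\{0\}$ for $\sigma_c$-almost all $k$, and \eqref{kron} is constant.
By Lemma~\ref{hardcore}, either $\omega=\nu$ and $\sigma$ is pure point, or
$\nu=\varrho\,\Leb$.
\end{proof}

\section{Joinings on large scales}\label{sec:join}

\emph{In Sections~$\ref{sec:join}$--$\ref{sec:sym}$, we assume that $m$ is an
ergodic measure on $\vO$ whose powder measure is pure point, while $\sigma$ is
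not.} So, $\sigma$ has the form given in Proposition~\ref{dichotomy}. Let
$S_1,S_2,\ldots$ be the spheres that carry $\sigma_c$.

Put $f=\omega_\zeta$, with $\zeta$ a fixed centred radial Gaussian. This is a
continuous, rotation invariant function on $\vO$, which is uniformly Lipschitz
along orbits. A \emph{copy} on a system is a stationary Dirac comb $\nu$ whose
law is $\Theta m$ for some $\Theta\in{\rm SO}(3)$. Since $\nu_\zeta$
determines $\nu$, we also refer to the function $F=\nu_\zeta$ as a copy, and
use the $L^2$-topologies accordingly.

Let $Y$ be an ergodic system. Let $\cH_j$ be the space of real functions in
$L^2(Y)$ whose spectral measure is carried by $S_j$ and vanishes on all
planes. Choose countable dense sets $\cD_j\subset\cH_j$ that are closed under
differentiation, and a countable dense set $\cD$ of copies on $Y$. When $Y$
extends $\vO$, we include $f$ in $\cD$ and its part on $S_j$ in $\cD_j$. By
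the ergodic theorem and Egorov's theorem, there is a set of \emph{good} points
of measure at least $0.99$ on which the averages over $B_R$ converge uniformly
for each of the functions $h$ and $|u-h|^2$. Here, $h$ runs through a
countable dense subset of $C(Y)$, and $u$ through $\cD$ and all $\cD_j$.

Given $R_n\to\infty$, call a sequence $(y_n)$ \emph{typical} if $T^{x_n}y_n$
is good for some $x_n=O(R_n)$. The orbit of $y_n$ over $B_{aR_n}$ is then
equidistributed for each $a>0$, because every limit measure is invariant and
absolutely continuous. Moreover, on these orbit pieces, the functions in $\cD$
and $\cD_j$ are approximated in mean square by continuous ones.

Let $(y_n)$ be typical in $Y$, and let $\omega_n=\Theta_n\omega_n'$ with
$(\omega'_n)$ typical in $\vO$ and rotations $\Theta_n\to\Theta$. Along a
subsequence, the maps $x\mapsto(T^{R_nx}y_n,T^{R_nx}\omega_n)$ generate a
Young measure $(\lambda_x)_{x\in\RR^3}$ on $Y\times\vO$. Almost every
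$\lambda_x$ is invariant, and is a joining of $Y$ with $\Theta m$ by
ergodicity. Put $\nu_x=\EE_{\lambda_x}[\omega|Y]$.

\begin{prop}\label{homog}
For almost every $x$, almost every ergodic component of $\lambda_x$ satisfies
$\EE[\omega|Y]=\nu_x$. Moreover, at almost every point of $Y$,
\begin{equation}\label{ultra}
  \Div_x\int\nabla\theta\dd\nu_x\;=\;0
  \quad\text{for all }\theta\in C_c^\infty(\RR^3)
\end{equation}
in the sense of distributions.
\end{prop}
\begin{proof}
Fix $j$. For $h\in\cD_j$, evaluate $h$ along the orbit of $y_n$, and the part
$v$ of $f$ on $S_j$ along the orbit of $\omega_n$. Both functions solve the
same Helmholtz equation, so that $\frac12(v\nabla h-h\nabla v)$ is divergence
free. The mean of this field in an ergodic component of $\lambda_x$ is
$\langle\nabla h,F\rangle$, where $F\in\cH_j$ is the part on $S_j$ of the
conditional expectation of $f$ in this component. Note that $\|F\|\le\|f\|$.

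Average the field over balls of radius $\ell$ and rescale it by $R_n$. For
fixed $\ell$, the resulting sequence is locally uniformly integrable, and
generates the law of the corresponding ergodic average under $\lambda_x$. Now
let $\ell=\ell_n\to\infty$ sufficiently slowly. By the mean ergodic theorem,
we obtain locally uniformly integrable, divergence free fields that jointly
generate the law of $(\langle\nabla h,F\rangle)_{h\in\cD_j}$ under the ergodic
decomposition of $\lambda_x$.

For $\xi\ne0$, the bounded skew operator $\xi\cdot\nabla$ is injective on
$\cH_j$, and so has dense range. By Lemma~\ref{tartar}, $F$ is the same in
almost all components, and $\Div_x\langle\nabla h,(\nu_x)_\zeta\rangle=0$. As
$j$ is arbitrary, the first claim follows. Since $(\nu_x)_\zeta$ lies in
$\bigoplus_j\cH_j$ up to a fixed constant, the last equation extends to all
$h=\theta*h'$ with $h'\in L^2(Y)$. This gives \eqref{ultra} for the test
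functions $\theta*\zeta$, which are dense in the Schwartz space.
\end{proof}

\noindent{\bf Remark.} The first claim also holds for every limit $\lambda$ of
ergodic joinings $\lambda_n$ of $Y$ with rotations of $m$. Indeed, choose a
generic pair for $\lambda_n$ with good coordinates, up to the rotation, and
let $R_n$ grow so fast that $\lambda_x=\lambda$.

\begin{prop}\label{compact}
On an ergodic system $Y$, every sequence of copies has a subsequence that
converges either in norm to a copy, or weakly to the constant $\EE f$.
\end{prop}
\begin{proof}
Along a subsequence, the ergodic joinings defined by the copies converge to a
joining $\lambda$ of $Y$ with some $\Theta m$. The copies then converge weakly
to $\nu=\EE_\lambda[\omega|Y]$. Let $\omega,\omega'$ be the coordinates of the
relatively independent square of $\lambda$ over $Y$. Their joint law is an
iterated limit of joint laws of two of our copies, and the latter are ergodic.

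We apply the preceding remark to $\lambda$ and, after a rotation, to the law of
$(\omega,\omega')$. It shows that $\omega_\theta\nu_\theta$,
$\omega'_\theta\nu_\theta$ and $\omega_\theta\omega'_\theta$ have constant
conditional expectations on $\cI$. Hence,
$\EE[(\omega-\nu)_\theta(\omega'-\nu)_\theta\,|\,\cI]=0$. By the mean ergodic
theorem, $(\omega-\nu)_\theta$ is weakly mixing over $Y$.

Theorem~\ref{waves}, Lemma~\ref{lines}(b) and Lemma~\ref{hardcore}(a) now show
that $\gamma(V(\nu),\nu)$ is a multiple of Lebesgue measure. By
Lemma~\ref{hardcore}(c), either $\nu=\varrho\,\Leb$ or $\nu=\omega$. In the
second case, $\nu$ is a copy, and the convergence is strong because all copies
have the same norm.
\end{proof}

\begin{coro}\label{noperiod}
Every copy $F$ satisfies $\|T^sF-F\|\ge c\min(|s|,1)$ for all $s\in\RR^3$.
\end{coro}
\begin{proof}
It suffices to consider $F=f$. The closure of its orbit in $L^2(\vO)$ is a
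connected Abelian group, which is locally compact by
Proposition~\ref{compact}. It thus has the form $\RR^j\times K$ with $K$
compact. If the induced linear map $\RR^3\to\RR^j$ had a kernel, $f$ would be
almost periodic along a line, and $\sigma$ would be carried by countably many
planes. So, the map is injective, and $\|T^sf-f\|$ is bounded below outside
each neighbourhood of $0$. For small $s$, the claim holds because $\sigma$ is
not carried by a plane.
\end{proof}

\begin{coro}\label{sated}
There is an ergodic extension $Y$ of $(\vO,m)$ such that, for every copy $F$
on an ergodic extension of $Y$, the function $\EE[F|Y]$ is either $F$ or
constant.
\end{coro}
\begin{proof}
Given an ergodic system $Y'$, a function $h\in L^2(Y')$ of mean zero and
$\varepsilon>0$, pass to an ergodic extension that carries a copy $F$ with
$|\langle h,F\rangle|\ge\varepsilon$ and $\dist(F,L^2(Y'))\ge\varepsilon$, if
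there is one. Repeat this with the new system and the same $h,\varepsilon$.
The process stops, as the inverse limit would otherwise contradict
Proposition~\ref{compact}. Starting from $\vO$, treat in turn all rational
$\varepsilon$ and all $h$ in a countable dense set, for each system that
arises. The inverse limit has the required property.
\end{proof}

\section{Rigid motions}\label{sec:rigid}

From now on, $Y$ is the system from Corollary~\ref{sated}. By
Proposition~\ref{homog}, almost every $\nu_x$ is either a copy or equal to
$\varrho\,\Leb$. We will now solve \eqref{ultra}. A \emph{Killing field} is a
map $L(x)=p+Ax$ on $\RR^3$ with $A$ skew-symmetric.

\begin{lemma}\label{killing}
Let $(\mu_x)_{x\in\RR^3}$ be a measurable family in $\cM$ that solves
\eqref{ultra}. Call a Killing field $L$ \emph{full} if $\mu_x(\{L(x)\})=1$ for
almost all $x$. Then, for almost every $x$ with $\mu_x\in\vO$, each atom of
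$\mu_x$ has the form $L(x)$ with $L$ full.
\end{lemma}
\begin{proof}
Equation \eqref{ultra} says that $\sum_a\partial_{x_a}\partial_{s_a}$
annihilates $\dd\mu_x(s)\dd x$. It is preserved by separate translations and
dilations of $x$ and $s$, and by the shears $s\mapsto s-L(x)$. Test it with
$s_a\chi(s/t)$, where $\chi$ is a cutoff function that equals $1$ near $0$.
For $t\to0$, we see that $\mu_x(\{L(x)\})$ is almost everywhere constant for
each $L$. For $t\to\infty$, we see that the total mass of a solution is
constant if it is bounded.

There are only countably many full fields, as they stay at distance at least
$1$ from each other. Assume that, on a set $X$ of positive measure,
$\mu_x\in\vO$ has a measurably chosen atom $p(x)$ on none of them. Let $x_0$
be a density point of $X$ at which $p$ is approximately continuous. Let
$\delta(h)$ be the infimum of all $\delta$ such that, for some Killing field
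$L$, we have $|p-L|\le\delta$ on a subset of $X$ that fills three quarters of
$B_h(x_0)$. Then, $\delta(h)\to0$ as $h\to0$. Moreover, $\delta(h)>0$, as $p$
would otherwise agree with a Killing field on a set of positive measure, and
this field would be full.

Choose $L_h$ for the value $2\delta(h)$, and put
$v_h(x)=(p-L_h)(x_0+hx)/\delta(h)$ for $x\in B_1$, with $v_h=\infty$ where $p$
is undefined. Note that $L_h\to p(x_0)$ uniformly on $B_h(x_0)$. The
corresponding rescalings of $\mu$ solve \eqref{ultra}. On any fixed ball in
the variable $s$, they have mass at most $1$ for small $h$, and they agree
with $\delta_{v_h(x)}$ outside a set of $x$ whose measure tends to $0$.

Apply Lemma~\ref{tartar} with $\cH=L^2(\RR^3)$ and the vectors
$\varphi(\cdot-v)$, interpreted as $0$ for $v=\infty$. It shows that, along a
sequence, $v_h$ converges in measure to a map
$v\colon B_1\to\RR^3\cup\{\infty\}$. Then, $\delta_{v(x)}$ solves
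\eqref{ultra}. Its mass is constant, and $|v|\le2$ on three quarters of $B_1$,
so $v$ is finite almost everywhere. We can thus test with $e^{ik\cdot s}$, and
obtain $k\cdot\nabla e^{ik\cdot v}=0$ for all $k$. This means that
\[
   \big(v(x)-v(x')\big)\cdot(x-x')=0\quad\text{for almost all }x,x'.
\]
Four affinely independent choices of $x'$ show that $v$ is affine, hence a
Killing field. Adding $\delta(h)v$, rescaled, to $L_h$ then approximates $p$
to within $\delta(h)/2$ on more than three quarters of $B_h(x_0)$. This
contradicts the definition of $\delta(h)$.
\end{proof}

\begin{prop}\label{common}
Unless $\nu_x=\varrho\,\Leb$ for almost all $x$, there are a copy $\nu_0$ on
$Y$ and a skew-symmetric matrix $A$ with $\nu_x=T^{-Ax}\nu_0$ for almost all
$x$.
\end{prop}
\begin{proof}
By Lemma~\ref{killing}, there are full fields at almost every point of $Y$.
So, almost all $\nu_x$ are copies, and $\nu_x=\sum_p\delta_{p+A_px}$, where
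the sum runs over the atoms of a stationary Dirac comb $\nu_0$ with
skew-symmetric marks $A_p$. The right hand side is $L^2$-continuous in $x$,
and thus has law $\Theta m$ for every $x$. Group the atoms into
\emph{classes} of equal marks. We have to show that there is only one class.

\smallskip
\emph{Step 1: Pairs from different classes.} Write
$\gamma=\gamma(\nu_x,\nu_x)$ as $\gamma_1+\gamma_2$, where $\gamma_1$ counts
pairs in the same class. As $\gamma$ and $\gamma_1$ do not depend on $x$,
\[
   \gamma_2(\theta)=\int\theta(s+Bx)\dd\Pi(s,B)\quad\text{for every }x,
\]
where $\Pi$ is the intensity of $(q-p,A_q-A_p)$ over the pairs with
$A_p\ne A_q$. Every such $B$ has rank two, with both non-zero singular values
equal to $|B|$.

We claim that $\gamma_2(\theta)\ge0$ if $\theta\in C_c(\RR^3)$ has non-negative
integral over every affine plane. Average over $x$ with the probability
density proportional to $e^{-|x|/L}$, and fix a large $M$. By dominated
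convergence, the pairs with $|B|<M/L$ contribute $o(1)$ as $L\to\infty$. For
each other pair, $s+Bx$ has a density on a plane whose logarithm is
$(1/M)$-Lipschitz. The mean of $\theta$ is then at least $-C/M$ times that of
$|\theta|$. So, $\gamma_2(\theta)\ge-(C/M)\gamma_2(|\theta|)$, which proves
the claim.

\smallskip
\emph{Step 2: Random signs.} Attach independent fair signs to the classes. The
signed comb $\nu^\pm$ lives on an extension $\widetilde Y$ of $Y$ and has
autocorrelation $\gamma_1$. Put $\theta_r=r^{-3}\varphi_r*\varphi_r$. For
small $r$, both $\theta_r$ and $Cr^2\theta_1-\theta_r$ have non-negative plane
integrals. The Fourier multiplier $W_t$ with symbol $\cos(2\pi t|k|)$
preserves $C_c^\infty(\RR^3)$, and replaces each plane integral by the mean of
two parallel ones. By Step~1 and the positive definiteness of $\gamma$ and
$\gamma_1$,
\[
  0\le\gamma(W_t\theta_r)-\gamma_1(W_t\theta_r)
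   \le Cr^2\,\gamma_2(W_t\theta_1)
   \le Cr^2\big(\gamma(\theta_1)+\gamma_1(\theta_1)\big)
   \quad\text{for all }t .
\]
The two terms on the left are the cosine transforms of the radial projections
of the spectral measures of $r^{-3/2}(\nu_0)_{\varphi_r}$ and
$r^{-3/2}\nu^\pm_{\varphi_r}$. The first projection is pure point. The
transforms of the pure point parts return close to their values at $0$ on a
set of positive lower density, while the transform of a continuous measure
tends to $0$ along a set of density one. So, the continuous part of the second
projection has mass at most $Cr^2$. That is, $r^{-3/2}\nu^\pm_{\varphi_r}$ is
within $Cr$ of $\cW(\widetilde Y)$.

Let $u$ be the part of this function that comes from the classes of density
zero, and let $\varrho_0=\|u\|^2$ be the density of their union. As $u$ is a
conditional expectation onto a factor, it is also within $Cr$ of its
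projection $u'$ to $\cW(\widetilde Y)$. The function $\EE[u\,T^xu|Y]$ is
bounded, and vanishes unless one of these classes meets both $B_r$ and
$B_r(x)$. So, $u$ is weakly mixing over $Y$, and hence so is $u'$.
Theorem~\ref{waves} and Lemma~\ref{lines}(a) give
\[
  \varrho_0\le\EE[u^2\nu_0(B_r)]\le2\,\EE[(u')^2\nu_0(B_r)]+Cr^2\le Cr .
\]
Thus, $\varrho_0=0$. By the ergodic theorem, all marks are then atoms of the
mark distribution, and so belong to a fixed countable set.

\smallskip
\emph{Step 3: Conclusion.} Let $K$ be the class of one such mark $A$. By the
mean ergodic theorem, the averages of $T^{Ax}\nu_x$ over large balls converge
to a stationary measure $\nu=K+V$. Here, $V$ is a countable sum of stationary
measures, each of which is invariant under a plane. In particular, $V=V(\nu)$.
Since $\sigma_\nu\le\Theta\sigma$, the measure $\gamma(V,\nu)$ is a multiple
of Lebesgue measure. Lemma~\ref{hardcore}(c) gives $V=0$.
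\end{proof}

We translate this into a statement about a single point set. Fix $y\in Y$ such
that the set $G$ of all $x$ for which $T^xy$ and its image in $\vO$ are good
has density at least $0.98$. Functions on $Y$ are now viewed as functions on
$\RR^3$, through the orbit of $y$. A \emph{motion} is an orientation
preserving isometry $g$ of $\RR^3$. We write $\Theta_g$ for its linear part
and $\angle g=\|\Theta_g-1\|$. For a ball $B$, put
\[
  \|F\|_B^2=\frac1{|B|}\int_B|F|^2,\qquad D_B(g)=\|f\circ g-f\|_B,\qquad
  |g-g'|_B=\sup_{x\in B}|gx-g'x| .
\]
Note that $|D_B(g)-D_B(g')|\le C|g-g'|_B$. A ball $B_R(x)$ is
\emph{admissible} if $R\ge R_0$ and $\dist(x,G)\le100R$.

\begin{theorem}\label{rigid}
There are $\eta_*,C>0$ such that, for each $\delta>0$, there is a finite set
$\cF\subset\cD$ containing $f$ with the following properties, for all
sufficiently large $R_0$ and all admissible balls $B$ of radius $R$.
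\begin{itemize}
\item[\rm (a)] For $F,F'\in\cF$, we have
 $\big|\,\|F-F'\|_B-\|F-F'\|\,\big|\le\delta$. If $h$ is a motion with
 $|h-\id|_B\le10$, then
 \[
   R\,\angle h\le C\|F'\circ h-F\|_B+\delta
   \quad\text{and}\quad |h-\id|_B\le CD_B(h)+\delta .
 \]
\item[\rm (b)] If $gB$ is admissible and $D_B(g)\le\eta_*$, there are
 $F\in\cF$ and a motion $g'$, equal to $g$ at the centre of $B$, with
 \[
   |g'-g|_B\le CD_B(g)+\delta\quad\text{and}\quad
   \|f\circ g'-F\|_{10B}\le\delta .
 \]
\end{itemize}
\end{theorem}
\begin{proof}
(a) This holds for any finite $\cF\subset\cD$. By equidistribution,
$\|F'\circ h-F\|_B^2$ differs from the mean of $\|T^{hx-x}F'-F\|^2$ over
$x\in B$ by an error that tends to $0$ uniformly as $R_0\to\infty$. Now use
Corollary~\ref{noperiod}. For the bound on $\angle h$, first compare two
values of $x$ by the triangle inequality.

(b) Otherwise, there are counterexamples $B_{R_n}(x_n)$ and $g_n$ with
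$R_n\to\infty$, for finite sets $\cF_n$ that exhaust $\cD$. Form the Young
measure of $y_n=T^{x_n}y$ and $\omega_n=T^{x_n}g_n^{-1}\omega(y)$. If
$\eta_*<\|f-\EE f\|$, the conditional expectations $\nu_x$ cannot almost all
be constant on $B_1$. By Proposition~\ref{common} and the equality of norms,
$\lambda_x$ is the graph of $T^{-Ax}\nu_0$. Put $F=(\nu_0)_\zeta$. The limit
$D$ of the numbers $D_{B_{R_n}(x_n)}(g_n)$ satisfies
\[
   D^2=\frac1{|B_1|}\int_{B_1}\|T^{-Ax}F-f\|^2\dd x .
\]
For small $\eta_*$, Corollary~\ref{noperiod} gives $|A|\le CD$. Let $g'_n$ be
the rotation $\exp(A/R_n)$ about $x_n$, followed by $g_n$. If $F'\in\cD$ is
within $\delta/2$ of $F$, then $g_n'$ and $F'$ satisfy (b) for large $n$, a
contradiction.
\end{proof}

\section{Approximate symmetries}\label{sec:sym}

Every sufficiently large region contains many pairs of similar patches. We
now show that enough of these coincidences persist on all scales. The
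difficulty is that the copy $F$ in Theorem~\ref{rigid}(b) may drift slowly
away from $f$ as the ball grows.

\begin{prop}\label{persist}
There is a constant $C$ such that, for each sufficiently small $\eta>0$, there
are $\varepsilon>0$ and $R_0$ with the following property. For every $J$,
there is a point $x\in G$ such that, for each $Z\in[R_0,2^JR_0]$, at least
$\varepsilon Z^3$ motions $g$ satisfy
\[
   D_{B_R(x)}(g)\le C\eta\quad\text{for all }R\in[R_0,2^JR_0],
\]
and map $x$ to points of one ball of radius $Z$ with mutual distances at least
$1$. The number $R_0$ can be chosen arbitrarily large.
\end{prop}
\begin{proof}
We choose $\eta\gg\eta_1\gg\eta_0\gg\delta$ in this order, and then $\cF$ and
$R_0$ by Theorem~\ref{rigid}. Constants $C$ are independent of these choices,
while $C_1$ may depend on $\eta_1$ and $\eta_0$. Put $R_j=2^jR_0$. Take a
large multiple $L$ of $R_J$, and divide $[0,L)^3$ into dyadic cubes, those of
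\emph{level} $j$ having side $R_j$. Such a cube $Q$ has centre $c_Q$, and we
put $B_Q=B_{R_j}(c_Q)$.

\smallskip
\emph{Step 1: A stopping rule.} Let $U_J$ be the union of the cubes of level
$J$ in which $G$ fills at least half of the volume. For large $L$, we have
$|G\cap U_J|\ge L^3/3$. Given $U_j$, a \emph{partner} of a cube $Q\subset U_j$
of level $j$ is a motion $g$ with
\[
   D_{B_Q}(g)\le\eta_0\quad\text{and}\quad\dist(gc_Q,U_j)\le3R_j .
\]
We \emph{stop} $Q$ if it has $t$ partners at mutual distances greater than $1$
on $B_Q$, and then fix $t$ such partners. Let $W_j$ be the union of the other
cubes in $U_j$, and $U_{j-1}$ the union of the cubes of level $j-1$ in $W_j$
that meet $G$.

As $f$ is bounded and Lipschitz, its restrictions to the balls $B_Q$ of level
$0$ fall, up to translation, into $N$ classes of diameter at most $\eta_0$,
where $N$ is independent of $J$ and $L$. Fewer than $t$ cubes of each class
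lie in $W_0$. With the choice $t=\lfloor L^3/(6NR_0^3)\rfloor$, the stopped
cubes, which are disjoint, have total volume at least $L^3/6$.

Call a point \emph{alive} at level $j$ if it is within $R_j$ of $W_j$. It is
then alive at all higher levels.

\smallskip
\noindent{\bf Claim.} \emph{Let $x$ be alive at level $j$, and
$B=B_{R_j}(x)$. A family of motions $g$ with $gx$ alive at level $j$, with
$D_B(g)\le\eta_*$, and with mutual distances greater than $\eta_1/2$ on $B$,
has at most $C_1t$ elements.}

\smallskip
To see this, apply Theorem~\ref{rigid}(b) with a small multiple of $\eta_0$ in
place of $\delta$. Sort the motions by the resulting $F$, and by the
approximate value of the rotation $g'^{-1}g$ on $B$. This gives at most $C_1$
subfamilies, in each of which $\|f\circ g-f\circ g_0\|_{3B}\le\eta_0/6$ for a
fixed member $g_0$. Let $Q\subset W_j$ be a cube of level $j$ within $R_j$ of
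$g_0x$. Then, $B_Q\subset g_0(3B)$, and all $gg_0^{-1}$ are partners of $Q$.
Their mutual distances on $B_Q$ exceed $c\eta_1$. As $Q$ was not stopped, the
Claim follows.

\smallskip
\emph{Step 2: Patches.} Let $Q$ be a stopped cube of level $j$, and $g$ one of
its $t$ partners. Put $g_{j-1}=g$. For $i=j,j+1,\ldots$, apply
Theorem~\ref{rigid}(b) to $B_{R_i}(c_Q)$ and $g_{i-1}$, and call the result
$g_i$, $F_i$. The numbers $e_i=\|F_i-f\|$ satisfy $e_j\le C\eta_0$ and
$e_{i+1}\le C(e_i+\delta)$. We end at the first $i$ with $e_i\ge\eta$, and
then say that $(Q,g)$ \emph{exits}. If this does not happen, we end at $i=J$
and say that $(Q,g)$ \emph{survives}. In both cases, $e_i\le C\eta$. As each
correction is a rotation about $c_Q$,
\begin{equation}\label{drift}
  |g_i-g|_{B_Q}\le C\sum\nolimits_{l\ge0}2^{-l}\min(C^l\eta_0,\eta)\le\eta_1
\end{equation}
for small $\eta_0$. Call $P=(B_P,g_P,F_P)=(B_{R_i}(c_Q),g_i,F_i)$ the
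\emph{patch} of $(Q,g)$. An exit requires $i\ge j+10$ for small $\eta_0$. In
this case, $x$ and $g_Px$ are alive at level $i$ for all $x\in\frac12B_P$.

Let $E_P$ be the set of $x\in3B_P$ with
$\|f\circ g_P-F_P\|_{B_R(x)}>\sqrt\delta$ for some $R\le3R_i$. The
Hardy--Littlewood maximal inequality gives $|E_P|\le C\delta|B_P|$.

Let $P,P'$ be patches with radii $R\le R'$. Let $x\in2B_P\setminus E_P$ and
$x'\in2B_{P'}\setminus E_{P'}$ with $|x-x'|\le1$, and let $B_{R_l}(x)$ be
admissible with $R_l\le R$. Then,
\begin{equation}\label{sep}
  |g_P-g_{P'}|_{B_{R_l}(x)}\le\eta_1/2
  \quad\Longrightarrow\quad|g_P-g_{P'}|_{B_P}\le\eta_1 .
\end{equation}
Indeed, $h=g_{P'}^{-1}g_P$ satisfies
$\|F_{P'}\circ h-F_P\|_{B_{R_l}(x)}\le C\sqrt\delta$, so that
$R_l\,\angle h\le C\sqrt\delta$ by Theorem~\ref{rigid}(a). Hence,
$|h-\id|\le1$ on $B_{R_{l+1}}(x)$, and we can repeat the argument until we
reach $R\,\angle h\le C\sqrt\delta$.

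\smallskip
\emph{Step 3: Few pairs exit.} Go through the patches of the exiting pairs in
order of non-increasing radius. Select $P$, unless an already selected $P'$
has $B_P\cap B_{P'}\ne\varnothing$ and $|g_P-g_{P'}|_{B_P}\le\eta_1$. In the
latter case, assign the pair to $P'$, and otherwise to $P$ itself.

If $(Q,g)$ is assigned to $P$, then $|g-g_P|_{B_Q}\le2\eta_1$ by
\eqref{drift}. So, different partners of $Q$ are assigned to different
patches. Moreover, $D_{B_Q}(g_P)\le\eta/4$, while
$\|F_P-f\|_{B_Q}\ge\eta-\delta$. This shows that $Q\subset E_P$. With
$K_P=\frac12B_P\setminus E_P$, we obtain
\begin{equation}\label{exits}
  \sum_{(Q,g)\text{ exits}}|Q|\;\le\sum_{P\text{ selected}}|E_P|
  \;\le\;C\delta\sum_{P\text{ selected}}|K_P| .
\end{equation}

For $x\in K_P$, let $l$ be the lowest level at which both $x$ and $g_Px$ are
alive. Then, $D_{B_{R_l}(x)}(g_P)\le C\eta\le\eta_*$. The number $l$ is the
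lowest level of life of $x$, or that of $g_Px$. For fixed $x$, the selected
patches of the first kind have motions at mutual distances greater than
$\eta_1/2$ on $B_{R_l}(x)$, by \eqref{sep} and the selection rule. By the
Claim, there are at most $C_1t$ of them. For a fixed value of $g_Px$, the same
argument applies to the inverses $g_P^{-1}$ of the patches of the second kind.
Integration gives $\sum|K_P|\le C_1tL^3$. As $C_1$ does not depend on
$\delta$, the left hand side of \eqref{exits} is at most $tL^3/12$ for small
$\delta$.

\smallskip
\emph{Step 4: Conclusion.} By Steps~1 and~3, some stopped cube has at least
$t/2$ surviving partners. Their patches have a common ball, on which their
motions are more than $\eta_1$ apart. As $G$ fills half of the surrounding
cube of level $J$, some $x\in G$ in this cube lies outside $E_P$ for at least
$t/4$ of these patches. Their motions satisfy the required bound on
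$D_{B_R(x)}$. By \eqref{sep}, they are more than $\eta_1/2$ apart on
$B_{R_0}(x)$. So, the number of those that map $x$ into a given unit ball is
bounded in terms of $R_0$ and $\eta_1$. All images of $x$ lie in a ball of
radius $CL$, and $t/L^3$ is bounded below independently of $J$ and $L$. The
pigeonhole principle completes the proof.
\end{proof}

\section{The main result}\label{sec:main}

\begin{theorem}\label{main}
Let $m$ be an ergodic, translation invariant probability measure on $\vO$. The
following assertions are equivalent.
\begin{itemize}
\item[\rm (a)] The powder measure of $m$ is pure point.
\item[\rm (b)] The diffraction measure of $m$ is pure point.
\item[\rm (c)] The translation action on $L^2(\vO,m)$ has pure point spectrum.
\end{itemize}
\end{theorem}
\begin{proof}
The equivalence of (b) and (c) is \cite[Thm.~7]{BL}, and (b) clearly implies
(a). Assume that (a) holds and (b) fails, so that Proposition~\ref{persist}
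applies.

Move the point $x$ to the origin. For each integer $Z\ge R_0$, replace the
motions $g$ by $g_0^{-1}g$, where $g_0$ is one of them. Then, let $J\to\infty$
along a subsequence for which these motions and the translates of $f$
converge. We define $D$ with respect to the limit function, and put $z_g=g0$.
For each $Z$, we obtain a set $\mathcal G_Z$ of at least $\varepsilon Z^3$
motions, with points $z_g\in B_{2Z}$ at mutual distances at least $1$, and
with $D_{B_R}(g)\le C\eta$ for all $R\ge Z$.

With a larger constant, the same bound holds for each word $h$ of length at
most $100$ in the elements of the sets $\mathcal G_{Z'}$ with $Z'\le Z$ and
their inverses. For small $\eta$, such words have the following two
properties.
\begin{itemize}
\item[(i)] If $h$ is a translation, then $|z_h|<1$.
\item[(ii)] If $|h-\id|_{B_Z}\le1$, then $h$ is a translation.
\end{itemize}
Here, we use that estimates which are uniform on $G$ pass to the limit. In
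(i), $D_{B_R}(h)$ tends to $\|T^{z_h}f-f\|$, and Corollary~\ref{noperiod}
applies. In (ii), the last estimate of Theorem~\ref{rigid}(a) gives
$|h-\id|_{B_R}\le1$ for $R=2Z,4Z,\ldots$ by induction.

Let $Z_0$ be large. Since ${\rm SO}(3)$ has dimension three, two elements of
$\mathcal G_{Z_0}$ have a quotient $g$ with $1\le|z_g|\le4Z_0$ and
$\alpha:=\angle g=O(1/Z_0)$. From here on, implied constants may depend on
$\varepsilon$, but not on $Z_0$. By (i), $\alpha>0$, and so
$|z_g|=O(1/\alpha)$.

Put $Z=\lceil\alpha^{-3}\rceil$. Dividing elements of $\mathcal G_Z$ by a
suitable fixed one, we find $c\varepsilon Z^3$ motions $h$ with
$\angle h\le1/10$ and with points $z_h\in B_{4Z}$ at mutual distances at least
$1$. Put $h_0=h$ and $h_{i+1}=g^{-1}h_i^{-1}gh_i$. Then,
\begin{equation}\label{comm}
  \angle h_{i+1}\le2\alpha\,\angle h_i,\qquad
  |z_{h_{i+1}}|=\big|(\Theta_g-1)z_{h_i}-(\Theta_{h_i}-1)z_g\big| .
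\end{equation}
Consequently, $\angle h_4=O(\alpha^4)$ and $|z_{h_4}|=O(\alpha)$. By (ii), the
word $h_4$, which has length $92$, is a translation.

If $a\ne1$ and $b$ are small rotations and $a$ commutes with
$a^{-1}b^{-1}ab$, then $a$ and $b^{-1}ab$ have the same axis, and so $a$
commutes with $b$. Applying this three times, we see that $\Theta_g$ commutes
with $\Theta_h$. So, $h_1$ is a translation, and (i) and \eqref{comm} give
$|(\Theta_g-1)z_h|=O(1/\alpha)$. All points $z_h$ thus lie within
$O(\alpha^{-2})$ of the axis of $\Theta_g$. Their number is then
$O(\alpha^{-4}Z)=O(\alpha^2Z^3)$, which is less than $c\varepsilon Z^3$ for
large $Z_0$. This contradiction proves the theorem.
\end{proof}

We end with three consequences. The first one justifies the usual
interpretation of a sharp powder pattern.

\begin{coro}
If a translation invariant probability measure on $\vO$ has a pure point
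powder measure, almost all of its ergodic components have pure point
diffraction and dynamical spectra.
\end{coro}
\begin{proof}
The diffraction is the integral of the diffractions of the components. So,
almost all of them are carried by the same countable union of spheres.
\end{proof}

\begin{coro}
If an ergodic measure on $\vO$ has positive density and rotation invariant
diffraction, its powder measure has a non-zero continuous part.
\end{coro}
\begin{proof}
Otherwise, $\sigma$ is pure point and rotation invariant, hence a multiple of
$\delta_0$. This is impossible, as the autocorrelation has an atom at $0$.
\end{proof}

The last consequence is the counterpart of \cite[Thm.~7]{BL} for the group of
motions.

\begin{coro}
Let $m$ be a probability measure on $\vO$ that is invariant and ergodic under
the group of motions of $\RR^3$. Its powder measure is pure point if and only
if $L^2(\vO,m)$ is a direct sum of irreducible representations of this group.
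\end{coro}
\begin{proof}
In an irreducible representation, the translations have their spectrum on one
sphere. This gives one implication. For the converse, the compact group
${\rm SO}(3)$ acts ergodically on the set of translation ergodic components,
so that $m=\int\Theta m_0\dd\Theta$ for one component $m_0$. By
Theorem~\ref{main}, $L^2(\vO,m_0)$ is a direct sum of characters of $\RR^3$.
The space $L^2(\vO,m)$ embeds into the representation induced from this sum.
Finally, a representation induced from a character is a direct sum of
irreducible ones, because the stabiliser of the character in ${\rm SO}(3)$ is
compact.
\end{proof}

\noindent{\bf Remarks.} (a) Ergodicity cannot be dropped from
Theorem~\ref{main}, as a randomly rotated and translated lattice shows.
\newline
(b) The theorem passes to lower dimensions, by taking the product with a
randomly translated lattice. In higher dimensions, the arguments of
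Section~\ref{sec:circles} and of Proposition~\ref{common} would have to be
replaced.

\begin{appendix}
\section{Two analytic lemmas}

For a matrix $M$, let $N_\lambda(M)$ be the number of its singular values
above $\lambda$. We use the following case of Parcet's theorem
\cite[Thm.~A]{Parcet}; see also \cite{Cad}. Let $K$ be a scalar kernel on
$\RR^d$ with $|\widehat K|\le1$, $|K(x)|\le|x|^{-d}$ and
$|\nabla K(x)|\le|x|^{-d-1}$. Then, every matrix valued function $A$ satisfies
\begin{equation}\label{parcet}
  \int N_\lambda(K*A)\dd x\;\le\;\frac{C_d}{\lambda}\int{\rm tr}\,|A|\dd x ,
\end{equation}
with a constant that does not depend on the size of the matrices.

Let $Q$ be a positive definite $d\times d$ matrix. Fix a smooth probability
density $\chi$ with support in $B_1$ that depends only on $x\cdot Q^{-1}x$,
and put $\chi_L=L^{-d}\chi(\cdot/L)$.

\begin{lemma}\label{weaktype}
Let $\RR^d$ act on a standard Borel space, with a finite measure $w$ such that
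$T^xw\le e^{|x|/L}w$ for all $x$. Let $S$ and $A_{ab}$ be matrix valued
measures, absolutely continuous with respect to $w$, with
$\sum Q_{ab}\partial_a\partial_bS=\sum\partial_a\partial_bA_{ab}$. Then,
\[
  \int N_\lambda\Big(\frac{{\rm d}(S-\chi_L*S)}{{\rm d}w}\Big)\dd w
  \;\le\;\frac C\lambda\sum\|A_{ab}\| ,
\]
where the total variation refers to the trace norm, and $C$ depends only on
$Q$ and $\chi$.
\end{lemma}
\begin{proof}
For $s<L$, Newton's theorem gives
$\chi_s-\chi_L=\sum Q_{ab}\partial_a\partial_b\Gamma$ with a smooth $\Gamma$
supported in $B_L$. Hence, $(\chi_s-\chi_L)*S=\sum K_{ab}*A_{ab}$ with
$K_{ab}=\partial_a\partial_b\Gamma$. Up to a factor independent of $s$ and
$L$, these kernels satisfy the conditions for \eqref{parcet}.

For each point $z$, apply \eqref{parcet} to the function
$x\mapsto({\rm d}T^xA_{ab}/{\rm d}w)(z)$, restricted to $B_{2L}$. On $B_L$,
its convolution with the even kernel $K_{ab}$ is the density of
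$T^x(K_{ab}*A_{ab})$ at $z$. Now integrate with respect to $w$. As $T^xw$ and
$w$ agree up to a factor $e$ for $x\in B_L$, we obtain the asserted estimate
with $\chi_s*S$ in place of $S$. Finally, let $s\to0$.
\end{proof}

Tartar's theorem on compensated compactness \cite{Tartar} concerns a sequence
$F_n$ with values in $\RR^N$ that converges weakly in $L^2$ to $F$, and for
which $\sum_aM_a\partial_aF_n$ is precompact in $H^{-1}_{\rm loc}$, with
constant matrices $M_a$. It states that, if a quadratic form $q$ is
non-negative on the kernel of $\sum_a\xi_aM_a$ for every $\xi\ne0$, then every
distributional limit of $q(F_n)$ is at least $q(F)$.

\begin{lemma}\label{tartar}
Let $\cH$ be a real Hilbert space, and $(\nabla h)_{h\in\cD}$ a countable
family in $\cH^3$ such that $\{\xi\cdot\nabla h:h\in\cD\}$ is dense in $\cH$
for every $\xi\ne0$. For $x$ in an open subset of $\RR^3$, let $\pi_x$ be a
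probability measure on a fixed ball of $\cH$. Assume that there are locally
uniformly integrable sequences of divergence free fields $J_n^h$ whose joint
Young measure at $x$ is the law of $(\langle\nabla h,F\rangle)_{h\in\cD}$
under $\pi_x$. Then, $\pi_x=\delta_{F(x)}$ for almost all $x$, and
$\Div\langle\nabla h,F(x)\rangle=0$ for all $h\in\cD$.
\end{lemma}
\begin{proof}
Fix $h_0\in\cH$ and $\varepsilon>0$. By compactness, there is a finite
$\cD_0\subset\cD$ such that each unit vector $\xi$ has
$\|h_0-\xi\cdot\nabla h\|<\varepsilon$ for some $h\in\cD_0$. Let $E$ be the
span of the components of these $\nabla h$, and $P$ the projection onto $E$.
The map $F\mapsto(\langle\nabla h,F\rangle)_{h\in\cD_0}$ is injective on $E$,
and the Young measure lives on the image of a ball. Retracting onto this
image, we obtain uniformly bounded $E$-valued functions $F_n$ that generate
the law of $PF$, with $\langle\nabla h,F_n\rangle-J_n^h\to0$ in
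$L^1_{\rm loc}$.

After multiplication by a cutoff function and application of
$(1-\Delta)^{-1/2}$, the divergence of $\langle\nabla h,F_n\rangle$ tends to
$0$ in weak $L^1$ and is bounded in $L^4$. By interpolation, it tends to $0$
in $H^{-1}_{\rm loc}$. The form $\varepsilon^2\|F\|^2-\langle h_0,F\rangle^2$
on $E$ is non-negative whenever $\langle\xi\cdot\nabla h,F\rangle=0$ for some
$\xi\ne0$ and all $h\in\cD_0$. By Tartar's theorem, the variance of
$\langle h_0,PF\rangle$ under $\pi_x$ is at most $C\varepsilon^2$. Since
$\|h_0-Ph_0\|<\varepsilon$, the same holds for $\langle h_0,F\rangle$. This
proves the first claim, and the second one follows by taking weak limits.
\end{proof}
\end{appendix}

\end{document}
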